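\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Sm}{\Sigma m_\nu}
\newcommand{\DE}{{\rm DE}}

\begin{document}

\title{Neutrino Masses without a Model for the Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosmological limits on the neutrino mass usually rely on a parametrized dark
energy. Here I derive inequalities between measured distances and the neutrino
mass which hold for entire classes of expansion histories. If the dark energy
has non-negative density and non-positive pressure at $z>0.8$, and is otherwise
arbitrary, published Planck and DESI results give $\Sm<0.34$ eV (one-sided 95\%
C.L.). The best previous limit without a parametrized expansion history is 0.41
eV. For an arbitrary equation of state with $w(z)\geq-1$ the limit is 0.10 eV.
Neither result uses lensing, the growth of structure or the amplitude of
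fluctuations. Both assume flatness, standard physics before recombination,
Gaussian errors, and explicit conditions on the redshift windows of the survey.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Oscillation experiments require the sum of neutrino masses, $\Sm$, to be at
least about 0.06 eV, while tritium decay restricts it to less than about 1.35 eV
\cite{katrin}. Cosmology narrows this range considerably, but only with
assumptions about the other contents of the Universe.

The most troublesome of these concerns the dark energy, whose equation of state
$w$ is degenerate with $\Sm$ \cite{h05}. In his 2006 review Hannestad
\cite{review} concluded that the cosmic microwave background (CMB), baryon
acoustic oscillations (BAO) and other data give a robust limit near 0.5 eV. That
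conclusion was based on fits with constant $w$ \cite{goobar}.

Present limits in $\Lambda$CDM are 0.05--0.06 eV \cite{desi,spt,qu}. However,
the same data show some preference for evolving dark energy \cite{desi,lya}, so
the question of robustness has returned. The closest study is that of Qu et al.\
\cite{qu}. They find $\Sm<0.152$ eV for $w=w_0+w_a(1-a)$, with little change for
binned or cubic $w(a)$. With no parametrization of the late expansion they find
$\Sm<0.41$ eV from the primary CMB and its lensing reconstruction. This last
limit relies on the growth of structure, and its insensitivity to dark energy is
established by testing selected models. Dark energy perturbations can also
affect limits which use growth \cite{yang}.

In this paper I derive limits which hold for every expansion history in an
infinite-dimensional class. The underlying effect is known: massive neutrinos
shorten the distance which light travels during matter domination
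\cite{pan,loverde,lynch}. This distance was proposed as an observable in
Refs.~\cite{ew,knox}. Weiner \cite{weiner} has studied it in detail, including
its approximate dependence on neutrino mass and on $\Lambda$. He finds its
direct measurement too imprecise to be useful, and infers it from fits of dark
energy models. The new step here is to replace such fits by inequalities which
take the finite width of the redshift bins into account. The results do not
improve on the numbers obtained inside $\Lambda$CDM or other parametrized
models. They improve on what is known without a parametrization.

Section 2 contains the inequalities and section 3 the data. The mass bounds are
found in section 4, and section 5 is a discussion. All numbers have been
evaluated by hand from published summaries.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The expansion history with light neutrinos}
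%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Distances}

Consider a flat universe with photons, baryons, cold dark matter and three
stable neutrinos with $N_{\rm eff}=3.044$. Everything else in the Friedmann
equation is counted as dark energy, $\rho_\DE$, with pressure defined through
the continuity equation. I assume that $\rho_\DE$ is negligible until the baryon
drag epoch and that $\rho_\DE\geq0$ for $z>0.8$. Nothing is assumed about it at
$z<0.8$.

Let $\omega_{cb}=(\Omega_c+\Omega_b)h^2$. With massless neutrinos the radiation
density would be $\omega_r=4.182\times10^{-5}$. Define
\begin{equation}
s=\sqrt{a+a_{\rm eq}},\qquad a_{\rm eq}=\omega_r/\omega_{cb}.
\end{equation}
Without neutrino masses and dark energy the total density is
$\rho_0\propto\omega_{cb}s^2/a^4$. I write the actual density as
$\rho_0(1+\epsilon_\nu+\epsilon_\DE)$, where $\rho_0\epsilon_\nu$ is the
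increase in neutrino energy density caused by the masses.

Let $D=D_M/r_d$ be the comoving distance in units of the sound horizon at the
drag epoch, and let $D_H=c/H$. The Friedmann equation then reads
\begin{equation}
U\equiv-\frac{dD}{ds}=2s(1+z)^2\frac{D_H}{r_d}
=\frac{U_0}{\sqrt{1+\epsilon_\nu+\epsilon_\DE}},\qquad
U_0=\frac{5995.85\ {\rm Mpc}}{r_d\sqrt{\omega_{cb}}}.
\label{eq:U}
\end{equation}
Transverse BAO measure $D$ and radial BAO measure $U$. The CMB provides $U_0$ and
the distance $D_*$ to last scattering.

\subsection{The effect of neutrino mass}

The triangle inequality, applied to the vectors $(p,m_i)$, gives
\begin{equation}
\rho_\nu=\sum_i\int\sqrt{p^2+m_i^2}\,dn_i\geq
\Big[\Big(\sum_i\int p\,dn_i\Big)^2+\Big(\sum_i m_in_i\Big)^2\Big]^{1/2}.
\end{equation}
For any mass splitting one therefore has
\begin{equation}
\epsilon_\nu\geq\underline\epsilon\equiv f\,\frac{g(a)}{s^2},\qquad
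g(a)=\sqrt{a^2+a_\nu^2}-a_\nu ,
\end{equation}
where
\begin{equation}
f=\frac{\Sm}{93.14\ {\rm eV}\;\omega_{cb}},\qquad
a_\nu=\frac{1.592\times10^{-3}\ {\rm eV}}{\Sm}.
\end{equation}
Since $\epsilon_\DE\geq0$, $\underline\epsilon\leq f$, and
$(1+x)^{-1/2}\leq1-x/2+3x^2/8$ for $x\geq0$,
\begin{equation}
U\leq U_0\left[1-\tfrac12\left(1-\tfrac34f\right)\underline\epsilon\right].
\label{eq:Umax}
\end{equation}

To integrate this, put $y=s^2$. Convexity of $g$ gives
$g(a)\geq g(y)-a_{\rm eq}g'(y)$. The integral of $[g(y)-a_{\rm eq}g'(y)]/y$ over
$0<s<s_*$ is at most
\[
\frac{s_*^3}{6a_\nu}-\frac{a_{\rm eq}s_*}{\sqrt{a_\nu^2+s_*^4}} .
\]
As $s_*^2=4.1\,a_{\rm eq}$, this is negative for all $\Sm<1.35$ eV. Moving the
lower limit from $s_*$ to zero can thus only lower the integral. The two
remaining integrals are Beta functions apart from their tails:
\begin{align}
\int_0^s\frac{g(y)}{y}\,ds&\geq
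s-c_1\sqrt{a_\nu}+\frac{a_\nu}{s}-\frac{a_\nu^2}{6s^3},
& c_1&=\frac{2\Gamma(3/4)^2}{\sqrt\pi}=1.6944,\\
\int_0^s\frac{g'(y)}{y}\,ds&\leq\frac{c_2}{\sqrt{a_\nu}},
& c_2&=\frac{\Gamma(1/4)^2}{4\sqrt\pi}=1.8541.
\end{align}
In the first tail I used $\sqrt{y^2+a_\nu^2}-y\leq a_\nu^2/(2y)$. Integration of
Eq.~(\ref{eq:Umax}) now shows that, for $z>0.8$,
\begin{equation}
D(z)\geq D_*-U_0(s-s_*)+N(z),
\label{eq:floor}
\end{equation}
with
\begin{equation}
N(z)=\frac{U_0f}{2}\left(1-\frac{3f}{4}\right)
\left[s-c_1\sqrt{a_\nu}+\frac{a_\nu}{s}-\frac{a_\nu^2}{6s^3}
-\frac{c_2a_{\rm eq}}{\sqrt{a_\nu}}\right].
\label{eq:N}
\end{equation}
This is a one-sided counterpart of the approximation in Eq.~(2.7) of
Ref.~\cite{weiner}.

The masses also reduce $r_d$ by a small fraction $\delta$, which raises $U_0$ and
weakens the bound. Averaging $\sqrt{p^2+m^2}-p\leq m^2/(2p)$ over the Fermi--Dirac
distribution gives $\epsilon_\nu\leq103\,(a^2/s^2)\sum m_i^2/{\rm eV}^2$. Now
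$r_d\propto\int c_s(1+\epsilon_\nu)^{-1/2}ds$, where the sound speed $c_s$ falls
with time while $a^2/s^2$ rises. At fixed drag redshift one may therefore replace
$a^2/s^2$ by its unweighted mean in $s$, which is $2.66\times10^{-4}$. Hence
\begin{equation}
\delta\leq0.0137\sum_i m_i^2/{\rm eV}^2 .
\label{eq:delta}
\end{equation}

\subsection{Dark energy with negative pressure}

Eq.~(\ref{eq:floor}) turns an upper bound on a distance into an upper bound on
$\Sm$. It is most useful at high redshift, where dropping $\epsilon_\DE$ costs
little. The precise distances, however, are measured near $z=1$. They can be
carried to higher redshift using only the sign of the pressure.

Suppose that $p_\DE\leq0$ for $z>0.8$. This allows arbitrarily negative $w$, any
number of crossings of $w=-1$, and sudden transitions. The continuity equation
shows that $a^3\rho_\DE$ does not decrease with time. The same holds for
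$a^3\rho_0\epsilon_\nu$, because $\sqrt{p^2+m^2}-p$ grows as $p$ redshifts. On
the other hand $a^3\rho_0\propto1+a_{\rm eq}/a$ decreases. By Eq.~(\ref{eq:U}),
$U$ is then a non-decreasing function of $z$, and $D$ is convex in $s$.

A radial BAO measurement is an average $\langle U\rangle_j$ over a redshift
window. Let $S_j(t)$ be the fraction of its weight at $z>t$. Take windows and
redshifts $z_i$ above 0.8, a redshift $z_b\geq z_i$, and weights $\alpha_i\geq0$
with unit sum. Define
\begin{equation}
T=\sum_i\alpha_iD(z_i)+\sum_j\beta_j\langle U\rangle_j,\qquad
A(z)=\sum_{z_i\leq z}\alpha_i,\qquad
R(t)=\int_{t<z<z_b}A\,|ds| .
\label{eq:T}
\end{equation}
From the definition of $U$,
\begin{equation}
D(z_b)-\sum_i\alpha_iD(z_i)=\int_{z<z_b}A\,U\,|ds| .
\end{equation}
A non-negative, non-decreasing function is a superposition of steps,
$U(z)=\int\Theta(z-t)\,d\mu(t)$, with $\mu$ a positive measure on $t\geq0.8$.
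Inserting this gives
\begin{equation}
T-D(z_b)=\int\Big[\sum_j\beta_jS_j(t)-R(t)\Big]d\mu(t).
\end{equation}
It follows that {\it $T\geq D(z_b)$ for every such $U$ if and only if}
\begin{equation}
\sum_j\beta_jS_j(t)\geq R(t)\qquad\mbox{for all }t\geq0.8 .
\label{eq:cond}
\end{equation}
Necessity is seen by taking a single step. The reasoning is the standard one for
stochastic dominance. Its use here is to reduce a statement about all dark energy
models to a check on the survey windows.

When Eq.~(\ref{eq:cond}) holds, Eqs.~(\ref{eq:floor}) and (\ref{eq:delta}) give
the main inequality,
\begin{equation}
G(\Sm)\equiv N(z_b)-\delta\,U_0(s_b-s_*)\;\leq\;T-P,\qquad
P\equiv D_*-U_0(s_b-s_*).
\label{eq:main}
\end{equation}
From here on $U_0$ denotes the value for massless neutrinos, $\delta$ is set to
its upper bound, and terms of order $\delta^2$ are dropped. The function $G$
increases throughout the range allowed by laboratory experiments.

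\subsection{Dark energy with $w\geq-1$}
\label{sec:nec}

Suppose instead that $w(z)\geq-1$ for $z>0.8$, as for any uncoupled canonical
scalar field. Then $\rho_\DE$ does not decrease with redshift. Vagnozzi et al.\
\cite{vagnozzi} found numerically that $(w_0,w_a)$ models of this kind do not
relax the mass bound. Lewis and Chamberlain \cite{lc} showed that such a history
crosses a $\Lambda$CDM history only once. I apply their crossing argument to a
single redshift bin.

Let the bin measure $d=\int D\,dF$ and $u=\int UW\,dz$, where $F(z)$ is the
cumulative transverse weight and $W$ the radial window. Assume that
\begin{equation}
\kappa(z)=F\,|ds/dz|/W\quad\mbox{is non-decreasing across the bin.}
\label{eq:kappa}
\end{equation}
Compare the true history with one which has the same matter, neutrinos and $D_*$,
but constant $\rho_\DE$ at $z>0.8$. By continuity the constant can be chosen,
within the range of $\rho_\DE$ in the bin, so that $u$ is also the same. Then
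$U-U_\Lambda$ is non-negative below some $z_\times$ in the bin and non-positive
above it. Using $D-D_\Lambda=-\int_z^{z_*}(U-U_\Lambda)|ds|$ and
$\int(U-U_\Lambda)W\,dz=0$, one finds
\begin{equation}
d-d_\Lambda=-\int\Big[F\Big|\frac{ds}{dz}\Big|-\kappa(z_\times)W\Big]
(U-U_\Lambda)\,dz\;\geq0 ,
\end{equation}
since the two factors in the integrand have opposite signs everywhere. Thus
{\it at given $u$, a constant density gives the smallest $d$ of all histories
with $w\geq-1$.}

The comparison model is smooth, so it can be evaluated at the effective redshift
$z_1$ in the usual way. Put $U_1=U_0[1+\epsilon_\nu(z_1)]^{-1/2}$ and
$x=U_1^2/u^2-1$. The constant density reduces $D_*-D(z_1)$ by
$U_0\int[(1+\epsilon_\nu)^{-1/2}-(1+\epsilon_\nu+\epsilon_\Lambda)^{-1/2}]ds$.
This integral only becomes smaller if $\epsilon_\nu$ is replaced by its largest
value, $\epsilon_\nu(z_1)$. With $\epsilon_\Lambda\propto s^6$ the result is
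\begin{equation}
L=U_1s_1\int_0^1\Big[1-\frac{1}{\sqrt{1+xv^6}}\Big]dv
=U_1s_1\Big(\frac{x}{14}-\frac{3x^2}{104}+\frac{5x^3}{304}
-\frac{7x^4}{640}+\dots\Big).
\label{eq:L}
\end{equation}
The exact scaling, $\epsilon_\Lambda\propto a^4/s^2$, lowers $L$ by 0.1\%, which
I include below. Apart from the correction due to $\delta$,
\begin{equation}
d\geq D_*-U_0(s_1-s_*)+N(z_1)+L .
\label{eq:nec}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosmological data}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Cosmic microwave background --}

The CMB input must itself be independent of the late Universe. I use the Planck
PR4 analysis of Lemos and Lewis \cite{lemos}, which treats lensing and other
late-time effects empirically:
\begin{equation}
100\theta_*=1.04103\pm0.00026,\quad\omega_b=0.02223\pm0.00015,\quad
\omega_c=0.1192\pm0.0013 .
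\end{equation}
The covariance, reproduced in Appendix A of Ref.~\cite{desi}, has
$\sigma(\omega_{cb})=0.00122$. The correlations for $(\theta_*,\omega_b)$,
$(\theta_*,\omega_{cb})$ and $(\omega_b,\omega_{cb})$ are $0.33$, $-0.38$ and
$-0.53$. I take $\omega_{cb}=0.14143$. The slightly higher mean listed in
Ref.~\cite{desi} would give tighter limits.

The Planck 2018 model has $r_d=147.09$ Mpc at $\omega_b=0.02237$ and
$\omega_{cb}=0.14237$ \cite{planck}. The scaling
$r_d\propto\omega_{cb}^{-0.2535}\omega_b^{-0.128}$ \cite{aubourg} then gives
$r_d=147.46$ Mpc. Interpolating the fits in Table 2 of Ref.~\cite{planck} gives
$z_*=1090.0$ and $r_*/r_d=0.9816$, where $r_*$ is the sound horizon at last
scattering. This ratio scales as $\omega_b^{0.055}$. Therefore
\begin{equation}
D_*=\frac{r_*}{r_d\theta_*}=94.29,\quad U_0=108.12,\quad
a_{\rm eq}=2.957\times10^{-4},\quad s_*=0.034818 .
\end{equation}
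As a check, the same formulae applied to the Planck 2018 model, with its single
massive neutrino, give $D(2.33)=94.315-55.472+0.097+0.242=39.18$. The terms are
ordered as in Eq.~(\ref{eq:nec}). The value tabulated by DESI is 39.188
\cite{lya}.

\paragraph{Baryon acoustic oscillations --}

I use the two DESI DR2 galaxy bins above $z=0.8$ \cite{desi} and the
Lyman-$\alpha$ measurement, including its Alcock--Paczy\'nski information
\cite{lya}. They are listed in Table~\ref{tab:data} and are treated as
independent. The much less precise quasar bin overlaps all three and is omitted.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline\hline
 & 1: LRG3+ELG1 & 2: ELG2 & 3: Lyman-$\alpha$\\ \hline
Range in $z$ & 0.8--1.1 & 1.1--1.6 & 1.8--4.2\\
$z_i$ & 0.934 & 1.321 & 2.33\\
$s_i$ & 0.719277 & 0.656616 & 0.548266\\
$d_i=D_M/r_d$ & $21.576\pm0.152$ & $27.601\pm0.318$ & $39.32\pm0.33$\\
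$D_H/r_d$ & $17.641\pm0.193$ & $14.176\pm0.221$ & $8.600\pm0.066$\\
Correlation & $-0.416$ & $-0.434$ & $0.225$\\
$u_i$, from Eq.~(\ref{eq:U}) & $94.921\pm1.038$ & $100.287\pm1.563$ &
$104.570\pm0.803$\\ \hline\hline
\end{tabular}
\caption{The distance measurements.}
\label{tab:data}
\end{table}

In Eq.~(\ref{eq:T}) I take $z_b=2.8$ ($s_b=0.513277$). The radial measurement in
bin 2 covers the path up to $z_c=1.5$ ($s_c=0.632689$), and that in bin 3 covers
the rest. The weights $\alpha=(0.55,0.30,0.15)$ minimize the variance of $T$ on a
grid of spacing 0.05. Then
\begin{align}
\beta_2&=0.55(s_1-s_2)+0.85(s_2-s_c)=0.05480,\nonumber\\
\beta_3&=0.85(s_c-s_3)+(s_3-s_b)=0.10675 .
\end{align}

\paragraph{Redshift windows --}

Split the integral in Eq.~(\ref{eq:T}) at $z_c$, so that
$R=\beta_2R_2+\beta_3R_3$. Eq.~(\ref{eq:cond}) holds if $S_2\geq R_2$ and
$S_3\geq R_3$. I have not computed the windows from the DESI catalogues, so these
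two inequalities are assumptions. They can, however, be compared with published
information.

For bin 2, the linear window with the published edges and mean has
$S_2=(1-v)(1-0.348v)$, where $v=2(z-1.1)$. The Lyman-$\alpha$ sample has been
split at $z=2.25$ and 2.6 into three parts, with effective redshifts 2.13, 2.40
and 2.81 and radial errors of 2.2, 2.0 and 2.4\% \cite{herrera}. The corresponding
inverse-variance weights are 0.328, 0.397 and 0.275. I model the first two parts
as flat and the third as an exponential with mean 2.81.

Table~\ref{tab:win} shows the comparison. Within each bin, wherever $R_j>0$, the
model exceeds the requirement by at least 0.10. Errors of this size in the
cumulative weights therefore leave the bound intact. The condition also holds
for the Lyman-$\alpha$ weights $(0.52,0.31,0.17)$, for which the three effective
redshifts average to 2.33.

\begin{table}[ht]
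\centering\small
\begin{tabular}{l|ccccc|ccccc}
\hline\hline
 & \multicolumn{5}{c|}{ELG2} & \multicolumn{5}{c}{Lyman-$\alpha$}\\
$z$ & 1.1 & 1.2 & 1.321 & 1.4 & 1.5 & 1.8 & 2.25 & 2.4 & 2.6 & 2.8\\ \hline
Required, $R_j$ & 0.71 & 0.55 & 0.37 & 0.20 & 0 & 0.72 & 0.38 & 0.27 & 0.13 & 0\\
Model, $S_j$ & 1 & 0.74 & 0.47 & 0.32 & 0.14 & 1 & 0.67 & 0.50 & 0.28 & 0.11\\
\hline\hline
\end{tabular}
\caption{The fraction of the radial weight lying above redshift $z$.}
\label{tab:win}
\end{table}

The bound for $w\geq-1$ uses only bin 1, which is the most precise. For a
non-increasing window, Eq.~(\ref{eq:kappa}) holds if $F'/F>1.5/(1+z)$. The linear
window with the published mean decreases and has $F'/F>2.2$.

\paragraph{The fiducial cosmology --}

A BAO fit responds to the window average of the dilation relative to a fiducial
model (see Appendix A of Ref.~\cite{chen}). To first order in the dilation, the
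expected values are $d_i=D_f(z_i)\langle D/D_f\rangle_i$ and
$u_i=U_f(z_i)\langle U/U_f\rangle_i$. These differ slightly from the quantities
in Eq.~(\ref{eq:T}).

Since $D$ is convex in $s$, it lies above its tangent at $z_i$. Inserting the
tangent and expanding to second order in the width $\sigma_s$ of a window with
mean $z_i$ gives
\begin{equation}
D(z_i)-d_i\lesssim\sigma_s^2\left[\frac12\Big|\frac{dU_f}{ds}\Big|
+\Delta\Big(\frac{3}{2s}+\frac{U_f}{D_f}\Big)\right],\qquad
\Delta=U-U_f\frac{D}{D_f}.
\end{equation}
For the three bins $\sigma_s\simeq0.016,\,0.020,\,0.024$ and
$|dU_f/ds|\simeq91,\,67,\,32$. The weighted sum of these terms is
$0.012+0.002\Delta$.

The factor $1/U_f$ changes the $S_j$ by less than 0.01. It also multiplies $u_2$
by 1.0016 and $u_3$ by 0.9988 for the model windows, which lowers $T$ by 0.005.
To cover both effects I add $\eta=0.03$ to the measured $T$. This suffices for
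$\Delta\leq6$, a 6\% departure from the fiducial expansion rate. Even the extreme
$U=U_0$ would add only a further 0.01, or 0.006 eV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neutrino mass bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statistical method}

I take the published errors to be Gaussian and propagate the CMB errors linearly.
The measured difference $\hat T-\hat P$ is then Gaussian, with a variance
$\sigma^2$ which does not depend on the dark energy. By Eq.~(\ref{eq:main}) its
mean is at least $G(\Sm)-\eta$. The statement
\begin{equation}
G(\Sm)\leq\hat T-\hat P+\eta+1.645\,\sigma
\label{eq:limit}
\end{equation}
therefore holds with probability at least 95\% for each history in the class. No
prior on $w(z)$ is needed. Linear one-sided inference under shape restrictions is
well known in statistics, see for instance Ref.~\cite{ak}.

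\subsection{Current bounds}

Table~\ref{tab:data} gives
\begin{equation}
\hat T=11.867+8.280+5.898+5.496+11.163=42.704 .
\end{equation}
The three bins contribute $0.0070$, $0.0093$ and $0.0117$ to its variance. From
the CMB one has $\hat P=94.29-51.731=42.559$, with
\begin{equation}
dP=-94.3\,d\ln\theta_*-1.4\,d\ln\omega_b+12.3\,d\ln\omega_{cb} .
\label{eq:dP}
\end{equation}
The variance of $\hat P$ is 0.0150, so that $\sigma=0.207$.
Eq.~(\ref{eq:limit}) becomes
\begin{equation}
G(\Sm)\leq0.145+0.030+0.341=0.516 .
\end{equation}
At $\Sm=0.34$ eV one has $f=0.02581$ and $a_\nu=0.004683$. The square bracket in
Eq.~(\ref{eq:N}) is 0.3984, which gives $N=0.545$. For either mass ordering
$\sum m_i^2=0.0386$ eV$^2$, and $G=0.545-0.027=0.518$. Consequently
\begin{equation}
\boxed{\Sm<0.34\ {\rm eV}\quad(95\%\ {\rm C.L.})\quad\mbox{if }
\rho_\DE\geq0,\ p_\DE\leq0\mbox{ at }z>0.8 .}
\label{eq:res1}
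\end{equation}

For $w\geq-1$ I evaluate Eq.~(\ref{eq:nec}) at $\Sm=0.10$ eV, where $U_1=107.72$
and $x=0.2880$. The result is
\begin{equation}
d_1\geq94.29-74.004+0.213+1.433-0.004=21.928 ,
\end{equation}
where the last term is due to $\delta$. The measured value is lower by 0.352.

The right-hand side has derivative $-0.122$ with respect to $u_1$, so the BAO
variance of the difference is 0.0231. The three coefficients in Eq.~(\ref{eq:dP})
become $-94.3$, $-2.6$ and $14.5$, and the CMB variance is 0.0212. Thus
$1.645\sigma=0.346$. The deficit exceeds this and grows with mass, so that
\begin{equation}
\boxed{\Sm<0.10\ {\rm eV}\quad(95\%\ {\rm C.L.})\quad\mbox{if }
\rho_\DE\geq0,\ w\geq-1\mbox{ at }z>0.8 .}
\label{eq:res2}
\end{equation}
This is too close to the minimum mass of the inverted ordering for an exclusion
to be claimed. Table~\ref{tab:res} compares both results with earlier bounds.

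\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\hline\hline
Ref. & Dark energy & Uses growth & $\Sm$ (95\%)\\ \hline
\cite{review,goobar} & constant $w$ & yes & 0.48 eV\\
\cite{qu} & $\Lambda$ & yes & 0.056 eV\\
\cite{qu} & $(w_0,w_a)$; similar for binned or cubic $w$ & yes & 0.152 eV\\ \hline
\cite{qu} & not parametrized, tested on selected models & yes & 0.41 eV\\
Eq.~(\ref{eq:res1}) & any history with $\rho_\DE\geq0$, $p_\DE\leq0$ & no & 0.34 eV\\
Eq.~(\ref{eq:res2}) & any history with $\rho_\DE\geq0$, $w\geq-1$ & no & 0.10 eV\\
\hline\hline
\end{tabular}
\caption{Upper limits on the sum of neutrino masses. The earlier limits are
Bayesian, and the first also allows $N_{\rm eff}$ to vary.}
\label{tab:res}
\end{table}

\subsection{How robust are the bounds?}

a) The limits are classical and one-sided. If the inequalities are treated as
equalities, a flat prior on $\Sm\geq0$ gives approximately 0.36 and 0.17 eV. The
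improvement on 0.41 eV is therefore not due to the statistical convention. The
second limit moves more because the data lie $0.9\sigma$ below the prediction for
massless neutrinos.

\medskip\noindent
b) The more cautious choice $(z_c,z_b)=(1.5,2.6)$ gives 0.36 eV in place of
Eq.~(\ref{eq:res1}), while $(1.55,2.8)$ gives 0.33 eV. Bins of zero width would
require $(1.321,2.33)$ and give 0.42 eV, since a jump in $\rho_\DE$ just above an
effective redshift would then go unseen. The finite width of the bins is thus
essential.

\medskip\noindent
c) The statistic was designed after the data were public. Including the other
anisotropic DESI bins, with roughly minimum-variance weights, makes the
inequality less tight and raises the limit by about 0.04 eV. The result also
benefits from the DESI distances being somewhat short, as do the parametrized
limits. Data lying exactly on the Planck $\Lambda$CDM model would give about 0.5
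eV.

\medskip\noindent
d) Since $dG/d\Sm\simeq1.6$ eV$^{-1}$, lowering $\omega_c$ by 0.001 raises
Eq.~(\ref{eq:res1}) by 0.05 eV. I have assumed, as in Ref.~\cite{lynch}, that the
CMB estimates of $\theta_*$, $\omega_b$ and $\omega_c$ do not depend on $\Sm$. At
0.34 eV the masses add less than 0.3\% to the density at last scattering. If a
fit subtracted all of this from $\omega_{cb}$, the limit would rise by 0.03 eV.

\medskip\noindent
e) Flatness is important. Curvature changes $D_*-T$ by roughly $150\,\Omega_k$,
so that $\Omega_k=10^{-3}$ would relax Eq.~(\ref{eq:res1}) by about 0.1 eV.

\subsection{Future measurements}

There is a limit to what distances can achieve when only the signs of $\rho_\DE$
and $p_\DE$ are known. Suppose that the Universe is $\Lambda$CDM, and that $D_*$,
$U_0$ and the expansion rate at $z\leq z_m$ are known exactly. I neglect the small
change in $r_d$.

Now increase the neutrino masses, so that $\rho_\nu\to\rho_\nu'$. For $z\leq z_m$
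set $\rho_\DE=\rho_\Lambda-(\rho_\nu'-\rho_\nu)$. This leaves $H(z)$ unchanged,
and for the small shifts considered here it has positive density and negative
pressure. Continue it to higher redshift as $(1+z)^{-\gamma}$.

For $\gamma=0$ the distance from $z_m$ to last scattering is too short, because
$\rho_\nu'-\rho_\nu$ grows with redshift. For $\gamma\to\infty$ the dark energy
disappears above $z_m$. Some intermediate $\gamma$ therefore reproduces $D_*$
whenever the extra mass shortens the distance by less than $\Lambda$ did. To
leading order in Eq.~(\ref{eq:L}) this condition is
\begin{equation}
N'(z_m)-N(z_m)<\frac{U_0s_m}{14}\,\epsilon_\Lambda(z_m),
\end{equation}
where $N'$ refers to the larger masses. For $z_m=2.8$ an extra mass of about 0.10
eV is invisible even to perfect distance data. For $z_m=5$ the figure is about
0.03 eV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
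\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The degeneracy between neutrino mass and dark energy remains bounded when $w(z)$
is a free function. Non-negative density and non-positive pressure are enough to
give a linear inequality between five BAO measurements, the CMB, and a known
function of the neutrino mass. With present data it yields $\Sm<0.34$ eV. This is
17\% below the previous limit without a parametrization, and close to the 0.31 eV
forecast for that method with the Simons Observatory \cite{qu}. If phantom
behaviour is excluded at $z>0.8$ the limit is 0.10 eV.

The two approaches rest on different assumptions. The lensing limit needs a
theory for the growth of structure but no BAO data. The present one needs BAO data
and the two sign conditions, but is unaffected by clustering of the dark energy or
by late modifications of growth.

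The inequalities of section 2 are analytic results. The numerical limits depend in
addition on compressed likelihoods and on the window conditions of section 3.
Those conditions can be checked directly from the DESI pair weights, and the
margin in Table~\ref{tab:win} could then be used to tighten the bound slightly.
Larger gains will require more precise distances, extending beyond $z\simeq3$.

\end{document}
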